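\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\newcommand\Z{\mathbb{Z}}
\newcommand\AAG{\Aut A_\Gamma}
\newcommand\OAG{\Out A_\Gamma}

\title{On Day's dichotomy for automorphism groups of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Day showed that the outer automorphism group of a right-angled Artin group is virtually nilpotent unless it has a nonabelian free subgroup, and that the defining graph decides between the two.
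We give a short proof.
In the virtually nilpotent case, we show that a finite-index subgroup is a product of finitely many abelian normal subgroups, and apply Fitting's theorem.
\end{abstract}

\section{Introduction and Background}
\subsection{Introduction}
A finite simplicial graph $\Gamma$ with vertex set $X$ determines the right-angled Artin group
\[A_\Gamma=\langle X\mid xy=yx\text{ whenever $x$ and $y$ are adjacent}\rangle.\]
Day~\cite{day} characterized the graphs for which $\OAG$ has a nonabelian free subgroup, and proved that $\OAG$ is virtually nilpotent for all other graphs.
The purpose of this note is to give a simpler proof of that theorem.

The statement involves two features of a graph, due to Servatius~\cite{servatius} and to Gutierrez--Piggott--Ruane~\cite{gpr} respectively.
We write $\lk(x)$ for the set of neighbors of a vertex $x$, and put $\st(x)=\lk(x)\cup\{x\}$.

\begin{definition}
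A vertex $x$ \emph{dominates} a vertex $y$, written $x\geq y$, when $\lk(y)\subset\st(x)$.
A \emph{domination-equivalent pair} consists of two distinct vertices that dominate each other.
\end{definition}

\begin{definition}
A \emph{separating intersection of links} (SIL) consists of distinct nonadjacent vertices $x,y$ and a component of $\Gamma\setminus(\lk(x)\cap\lk(y))$ that contains neither of them.
\end{definition}

\begin{theorem}[Day {\cite[Theorem~1.3]{day}}]\label{th:main}
If $\Gamma$ has a domination-equivalent pair or a SIL, then $\OAG$ has a nonabelian free subgroup.
If $\Gamma$ has neither, then $\OAG$ is virtually nilpotent.
\end{theorem}

\begin{proof}
Lemmas~\ref{le:pair} and~\ref{le:sil} give the first assertion, and Proposition~\ref{pr:nilpotent} gives the second.
\end{proof}

The difficulty lies in the second assertion.
Day analyzes commutators of transvections and partial conjugations, according to their types, in a sequence of five lemmas.
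He then obtains a central series by filtering these generators with a depth function on the vertices.
The generalizations by Guirardel--Sale~\cite{gs} and Sale--Susse~\cite{ss} use a generating set for the Torelli subgroup, and Guirardel--Sale return to Day's argument for nilpotence.

The proof here constructs no central series, and its computations do not distinguish transvections from partial conjugations.
Its model is the group of upper unitriangular matrices, which is nilpotent because it is the product of its abelian normal subgroups of block form $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$.
When there is no SIL, a single lemma on conjugation produces analogous subgroups of $\OAG$ (Proposition~\ref{pr:normal}).
When there is also no domination-equivalent pair, they generate a subgroup of finite index.

These abelian normal subgroups, and their use with Fitting's theorem, are the part of the argument that we have not seen elsewhere.
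The other ingredients have precedents.
The free subgroups come from the automorphisms used in~\cite{day}; our verifications are like those in the introduction of~\cite{gs} and in~\cite{lei}.
The groups $M_x$ below consist of generalized Whitehead automorphisms in the sense of Day~\cite{daypeak}, and Lemma~\ref{le:edge} is implicit in Section~3.1 of that paper.
The path argument in Lemma~\ref{le:conj} adapts those of~\cite{gpr} and~\cite[Lemma~2.3]{day}.

\subsection{Background}
Any set of vertices generates the right-angled Artin group of the subgraph it spans, and killing the other vertices retracts $A_\Gamma$ onto this subgroup.
The group $\OAG$ acts on the abelianization of $A_\Gamma$, which is free abelian on the classes $[v]$ of the vertices.

Domination is reflexive, and it is also transitive.
Indeed, let $x\geq y\geq z$ be distinct and let $u\in\lk(z)$, so that $u\in\st(y)$.
If $u\neq y$, then $u\in\lk(y)\subset\st(x)$.
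If $u=y$, then $z\in\lk(y)\subset\st(x)$, hence $x\in\lk(z)\subset\st(y)$, and again $u\in\st(x)$.

Servatius~\cite{servatius} introduced the following automorphisms; in each case, vertices not mentioned are fixed.
An \emph{inversion} inverts one vertex, and a \emph{graphic automorphism} permutes $X$ by a symmetry of $\Gamma$.
A \emph{transvection} with multiplier $x$ sends $y$ to $yx$, for one vertex $y\neq x$ with $x\geq y$.
A \emph{partial conjugation} with multiplier $x$ conjugates the vertices of one component of $\Gamma\setminus\st(x)$ by $x$.
Like all the proofs mentioned above, ours starts from the fact that these generate.

\begin{theorem}[Laurence~\cite{laurence}]\label{th:laurence}
Every automorphism of $A_\Gamma$ is a product of inversions, graphic automorphisms, transvections, partial conjugations and their inverses.
\end{theorem}

We also use a textbook fact.

\begin{theorem}[Fitting; see {\cite[5.2.8]{robinson}}]\label{th:fitting}
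The product of two normal nilpotent subgroups, of classes $c$ and $d$, is nilpotent of class at most $c+d$.
In particular, a group generated by $n$ abelian normal subgroups is nilpotent of class at most $n$.
\end{theorem}

\section{Proof of the dichotomy}
\subsection{Conditions giving free subgroups}

\begin{lemma}\label{le:pair}
If $\Gamma$ has a domination-equivalent pair, then $\OAG$ has a nonabelian free subgroup.
\end{lemma}

\begin{proof}
Call the pair $x,y$.
The transvections $y\mapsto yx$ and $x\mapsto xy$ preserve $\Z[x]\oplus\Z[y]$ and act on it by the two elementary matrices that generate $\SL(2,\Z)$.
So a subgroup of $\OAG$ maps onto $\SL(2,\Z)$, and any nonabelian free subgroup of $\SL(2,\Z)$ lifts.
\end{proof}

\begin{lemma}\label{le:sil}
If $\Gamma$ has a SIL, then $\OAG$ has a nonabelian free subgroup.
\end{lemma}

\begin{proof}
Let the SIL consist of $x$, $y$ and the component $Z$.
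Every edge leaving $Z$ ends in $\lk(x)\cap\lk(y)$.
So for each $w$ in the free group $\langle x,y\rangle$, there is an endomorphism $c_w$ that sends each $z\in Z$ to $w^{-1}zw$ and fixes the other vertices.
Since $c_wc_{w'}=c_{ww'}$, we get a homomorphism $\langle x,y\rangle\to\OAG$.

Suppose $c_w$ is conjugation by $g$.
Pick $z\in Z$ and retract onto $\langle x,y,z\rangle$, which is free of rank three.
The image of $g$ commutes with $x$ and $y$, so it is trivial.
Hence $w^{-1}zw=z$, which forces $w=1$.
\end{proof}

\subsection{Conditions giving virtual nilpotence}

For $x\in X$, let $M_x$ be the group of automorphisms that fix $x$ and send every vertex $v$ to an element of the form $x^avx^b$, with $a,b\in\Z$ depending on $v$.
It contains the transvections and partial conjugations with multiplier $x$, as well as conjugation by $x$.
Let $N_x$ be its image in $\OAG$, and let $N$ be the group generated by all the $N_x$.

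An element of $N_x$ that fixes $[y]$ has a representative in $M_x$ that fixes $y$.
Indeed, any representative in $M_x$ sends $y$ to some $x^ayx^{-a}$, and we can compose it with conjugation by a power of $x$.

\begin{lemma}\label{le:edge}
Let $\alpha\in M_x$, and let $u$ and $v$ be adjacent vertices with $u\notin\st(x)$.
Then $\alpha$ fixes $[v]$.
If $\alpha$ fixes $u$, then it fixes $v$.
\end{lemma}

\begin{proof}
Note that $v\neq x$, and that $\alpha(v)=x^avx^b$ commutes with $\alpha(u)\in\langle x\rangle u\langle x\rangle$.
Retracting onto the free group $\langle x,u\rangle$, we find that $x^{a+b}$ commutes with $u$.
So $\alpha(v)=x^avx^{-a}$.
If $v$ is adjacent to $x$, this equals $v$.
If not, then $\langle x,u,v\rangle=\langle x\rangle*\langle u,v\rangle$, and $x^avx^{-a}$ commutes with $u$ only when $a=0$.
\end{proof}

The first assertion of the lemma shows that
\begin{equation}\label{eq:homology}
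\text{$N_x$ changes $[v]$ by multiples of $[x]$, and fixes $[v]$ unless $x\geq v$.}
\end{equation}
The second shows that if $\alpha\in M_x$ fixes one vertex of a component of $\Gamma\setminus\st(x)$, then it fixes the whole component and all its neighbors.

\begin{lemma}\label{le:conj}
Assume that $\Gamma$ has no SIL.
Let $\alpha\in N_x$ and $\beta\in N_y$, and suppose that $\beta$ fixes $[x]$.
Then $\beta\alpha\beta^{-1}\in N_x$.
If in addition $\alpha$ fixes $[y]$, then $\beta\alpha\beta^{-1}=\alpha$.
\end{lemma}

\begin{proof}
Choose representatives $\alpha\in M_x$ and $\beta\in M_y$ with $\beta(x)=x$.

Suppose first that $x$ and $y$ are equal or adjacent.
Then $\alpha(y)=x^cy$ for some $c$, and $c=0$ if $\alpha$ fixes $[y]$.
For a vertex $v$ with $\alpha(v)=x^avx^b$ and $\beta(v)=y^pvy^q$, we have
\[\beta\alpha\beta^{-1}(v)=\beta\bigl((x^cy)^{-p}\,x^avx^b\,(x^cy)^{-q}\bigr)=x^{a-cp}\,v\,x^{b-cq}.\]
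Since $\beta\alpha\beta^{-1}$ also fixes $x$, both assertions follow.

Now suppose that $x$ and $y$ are distinct and nonadjacent.
We show that $\alpha$ and $\beta$ commute in $\OAG$; we may assume $\beta\neq1$.
Let $C$ be the component of $y$ in $\Gamma\setminus\st(x)$, and let $D$ be the component of $x$ in $\Gamma\setminus\st(y)$.
By Lemma~\ref{le:edge}, $\beta$ fixes every vertex of $D\cup\lk(x)$.

Let $v$ be any vertex moved by $\beta$.
Then $v$ lies outside the set $L=\lk(x)\cap\lk(y)$, which equals $\st(x)\cap\st(y)$.
As there is no SIL, some path in $\Gamma\setminus L$ leads from $v$ to $x$ or $y$.
Its first vertex in $\st(x)\cup\st(y)$ lies in only one of the two stars.
If that star were $\st(x)$, we would have $v\in D$, which is impossible.
So it is $\st(y)$, and $v\in C$.

Thus $\beta$ moves only vertices of $C$.
It moves some vertex and it fixes $y$, so $y$ has a neighbor in $C$.
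By Lemma~\ref{le:edge}, $\alpha$ fixes $[y]$.
We may therefore choose the representative $\alpha$ to fix $y$, and then it fixes all of $C$.
Now $\alpha$ and $\beta$ both fix $x$ and $y$, and no vertex is moved by both.
Hence $\alpha\beta$ and $\beta\alpha$ agree on every vertex.
\end{proof}

Call a set $I\subset X$ \emph{upward closed} if it contains every vertex that dominates one of its members.
For such a set, put
\[S_I=\Bigl\{\alpha\in\bigcup_{x\in I}N_x \Bigm| \text{$\alpha$ fixes $[v]$ for all $v\in I$}\Bigr\}.\]

\begin{proposition}\label{pr:normal}
If $\Gamma$ has no SIL and $I$ is upward closed, then $\langle S_I\rangle$ is an abelian normal subgroup of $N$.
\end{proposition}

\begin{proof}
Any two elements of $S_I$ commute, by the last assertion of Lemma~\ref{le:conj}.

By~\eqref{eq:homology}, $N$ preserves the span of $\{[v]\mid v\in I\}$.
The kernel $K$ of its action on this span is normal in $N$, and $S_I=\bigcup_{x\in I}(N_x\cap K)$.
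Take $\alpha\in N_x\cap K$ with $x\in I$, and take $\beta\in N_y$ for any vertex $y$.
It suffices to show that $\beta\alpha\beta^{-1}\in\langle S_I\rangle$.

If $y\notin I$, then $y\not\geq x$, so $\beta$ fixes $[x]$.
Lemma~\ref{le:conj} gives $\beta\alpha\beta^{-1}\in N_x\cap K\subset S_I$.
If $y\in I$, then $\alpha$ fixes $[y]$.
The same lemma, with the roles exchanged, gives $\alpha\beta^{-1}\alpha^{-1}\in N_y$.
Hence $\beta\alpha\beta^{-1}\alpha^{-1}\in N_y\cap K\subset S_I$, and so $\beta\alpha\beta^{-1}\in\langle S_I\rangle$.
\end{proof}

\begin{proposition}\label{pr:nilpotent}
The group $N$ has finite index in $\OAG$.
If $\Gamma$ has neither a SIL nor a domination-equivalent pair, then $N$ is nilpotent.
\end{proposition}

\begin{proof}
The inversions and graphic automorphisms generate a finite group, which permutes the subgroups $M_x$ by conjugation.
Its image $P$ in $\OAG$ therefore normalizes $N$, and $\OAG=NP$ by Theorem~\ref{th:laurence}.

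For $x\in X$, the set $I(x)=\{v\mid v\geq x\}$ is upward closed.
As there is no domination-equivalent pair, $x$ dominates no other vertex of $I(x)$, so $N_x\subset S_{I(x)}$ by~\eqref{eq:homology}.
Thus $N$ is generated by the finitely many subgroups $\langle S_{I(x)}\rangle$.
These are abelian and normal by Proposition~\ref{pr:normal}, so $N$ is nilpotent by Theorem~\ref{th:fitting}.
\end{proof}

\begin{remark}
The argument also bounds the nilpotence class.
Let $d(x)$ be the largest $k$ for which there are distinct vertices $x=x_k\geq\dots\geq x_0$, and let $m$ be the maximum of $d$.
In the absence of domination-equivalent pairs, $x\geq y$ and $x\neq y$ imply $d(x)>d(y)$.
So the sets $I_k=\{v\mid d(v)\geq k\}$, for $0\leq k\leq m$, are upward closed, and $N_x\subset S_{I_{d(x)}}$.
Under the hypotheses of Proposition~\ref{pr:nilpotent}, $N$ therefore has class at most $m+1$.
In a supplement to his theorem, Day~\cite[Proposition~2.11]{day} gives the exact class of the group generated by transvections and partial conjugations, which is $m$ or $m+1$.
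That formula is not part of Theorem~\ref{th:main}, and we do not reprove it.
\end{remark}

\end{document}
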